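\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\crF}{\mathscr F}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\hat}{\widehat}

\title[Uniqueness of equilibria for the McKean--Vlasov equation]{Uniqueness of equilibria below and above the phase transition for the McKean--Vlasov equation on the torus}
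\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\partial_t\vr=\beta^{-1}\Delta\vr+\kappa\nabla\cdot(\vr\nabla W\star\vr)
\]
on the torus. We first give explicit Fourier criteria, in every dimension and with optimal constants, under which the uniform state attracts all solutions up to and including its linear stability threshold. On the circle this proves a conjecture of Mun and Rosenzweig. We then treat the whole supercritical range on the circle. If $-k\hat W(k)$ is nonnegative and nonincreasing, the free energy has exactly one minimiser up to translation for every $\kappa$. Above the threshold it is nondegenerate and analytic in $\kappa$. As applications, we classify all stationary states of the Onsager model, and we determine exactly when the Hegselmann--Krause and noisy transformer models have a unique minimiser at every coupling.
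\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Interacting diffusions on a torus serve as models for oscillators, rod-like molecules, opinions, chemotactic cells and tokens in a transformer. In the mean field limit their density solves the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\partial_t\vr=\beta^{-1}\Delta\vr+\kappa\nabla\cdot(\vr\nabla W\star\vr),
\end{equation}
where $W$ is an even potential, $\kappa>0$ is the coupling, and the inverse temperature $\beta>0$ is fixed. We work on $\T^d=(\R/2\pi\Z)^d$ with normalised Lebesgue measure, so that the uniform state is $\vr_\infty=1$. The equation is the gradient flow of
\[
\crF_\kappa(\vr)=\beta^{-1}\int\vr\log\vr\dd x+\frac\kappa2\iint W(x-y)\vr(x)\vr(y)\dd x\dd y .
\]
We write
\[
a_k=a_k(\kappa)=-\beta\kappa\hat W(k)\quad(k\neq0),\qquad a_k^+=\max(a_k,0).
\]
The uniform state loses linear stability at the value $\kappa_\sharp$ for which $\max_ka_k=1$. Our aim is to find out how long it remains globally attracting, and what replaces it afterwards.

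Chayes and Panferov \cite{CP} related the order of the phase transition to $\kappa_\sharp$. Carrillo, Gvalani, Pavliotis and Schlichting \cite{CGPS} proved convergence to $\vr_\infty$ in relative entropy when $\sum_{k\ne0}|k|^2a_k^+<\frac12$. They also constructed local bifurcating branches, and showed that the transition is continuous when one negative Fourier mode is sufficiently dominant. The local theory on the circle was refined in \cite{BBR}.

The closest work to ours is by Mun and Rosenzweig \cite{MR2}. They consider $2\pi/p$-periodic potentials on the circle with $a_p=1$ and $a_k\le p/k$ at $\kappa=\kappa_\sharp$. From the Lebedev--Milin inequality they deduce that $\vr_\infty$ is the only \emph{minimiser} for $\kappa\le\kappa_\sharp$, and the only \emph{stationary state} for $\kappa\le\kappa_\sharp/2$. They conjecture that the second statement also holds up to $\kappa_\sharp$.

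Less is known above the transition. Potentials with one mode are understood \cite{CV}, \cite[Proposition 6.1]{CGPS}, and there are results for two modes \cite{LV,MR1}. Going beyond perturbations of a single mode is described in \cite{MR2} as a difficult problem, and uniqueness of the minimiser up to translation is a hypothesis in the recent uniform propagation of chaos theorem of \cite{Ban}.

\subsection{Statement of main results}
Throughout, $W$ is continuous and even unless stated otherwise. For $d=1$ our first criterion is
\begin{equation}\label{C1}
\sum_{k=1}^nk\,a_k^+\le n\qquad\text{for all }n\ge1.\tag{C1}
\end{equation}
For $d\ge2$ we require some $\gamma\in[0,1)$ such that, for all $j\in\{1,\dots,d\}$ and $n\ge2$,
\begin{equation}\label{C2}
a_{e_j}\le1,\qquad \sum_{k:\,k_j=1,\ k\ne e_j}a_k^+\le\frac{1-\gamma}{3-2\gamma},\qquad \sum_{k:\,2\le k_j\le n}k_ja_k^+\le n-2+\gamma .\tag{C2}
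\end{equation}

\begin{thm}[Convergence to equilibrium]\label{thm:1}
Suppose that \eqref{C1}, respectively \eqref{C2}, holds at $\kappa=\kappa_0$, and let $0<\kappa\le\kappa_0$.
\begin{enumerate}
\item The uniform state is the only stationary state.
\item Every classical solution satisfies $\cH(\vr(t)|\vr_\infty)\to0$, where $\cH$ is the relative entropy. If $\kappa<\kappa_0$, then $\cH(\vr(t)|\vr_\infty)\le Ce^{-ct}\cH(\vr(0)|\vr_\infty)$, with $C,c>0$ independent of the solution.
\item If $\kappa_0=\kappa_\sharp$, then $\kappa_\sharp$ is a continuous transition point.
\end{enumerate}
\end{thm}

The hypothesis of \cite{MR2} gives $\sum_{k\le n}ka_k^+\le p\lfloor n/p\rfloor$ at $\kappa_\sharp$, so part (a) proves their conjecture. Proposition~\ref{prop:1d} extends this to integrable potentials that are bounded below. The condition of \cite{CGPS} implies \eqref{C1}, or \eqref{C2} with $\gamma=\frac18$, although our rate $c$ is not explicit. Proposition~\ref{prop:sharp} shows that no bound in \eqref{C1} can be raised, and that the constant $\frac{1-\gamma}{3-2\gamma}$ is optimal for each $\gamma$.

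For the next two theorems we take $d=1$ and assume
\begin{equation}\label{M}
\bigl(-k\hat W(k)\bigr)_{k\ge1}\ \text{is nonnegative, nonincreasing and not identically zero.}\tag{M}
\end{equation}
Let $\kappa_p=1/(\beta|\hat W(p)|)\in(0,\infty]$, so that $\kappa_1=\kappa_\sharp$. The finite $\kappa_p$ are the bifurcation points of \cite[Theorem 1.2]{CGPS}.

\begin{thm}[Global bifurcations]\label{thm:2}
Assume \eqref{M} and let $p\ge1$. There is exactly one stationary state $\vr^p_\kappa$ with nonnegative Fourier coefficients and minimal period $2\pi/p$ if $\kappa>\kappa_p$, and none if $\kappa\le\kappa_p$. The curve $\kappa\mapsto\vr^p_\kappa\in C(\T)$ is real analytic. It tends to $\vr_\infty$ as $\kappa\downarrow\kappa_p$, and weakly to $\frac1p\sum_{l=1}^p\delta_{2\pi l/p}$ as $\kappa\to\infty$. For $p\ge2$, $\vr^p_\kappa$ is not a local minimiser.
\end{thm}

\begin{thm}[Phase transitions]\label{thm:3}
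Assume \eqref{M}.
\begin{enumerate}
\item For $\kappa\le\kappa_\sharp$ the uniform state is the only stationary state, and the transition at $\kappa_\sharp$ is continuous.
\item For every $\kappa>\kappa_\sharp$ the minimisers of $\crF_\kappa$ are exactly the translates of $\vr^1_\kappa$. The second variation at $\vr^1_\kappa$ vanishes only in the direction $\partial_x\vr^1_\kappa$. The function $\kappa\mapsto\min\crF_\kappa$ is real analytic on $(\kappa_\sharp,\infty)$, so there is no further transition.
\item For $\kappa_\sharp<\kappa\le\kappa_2/2$ these minimisers are the only nonuniform stationary states.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:1} rests on writing $\vr=|f|^2$ with $f$ holomorphic in the disc. The key to the other two theorems is the correlation inequality
\[
\hat\vr(j+k)\le\hat\vr(j)\,\hat\vr(k),\qquad j,k\ge1,
\]
which we prove along the first branch. It makes even perturbations strictly more stable than the neutral translation mode. This excludes turning points, and a comparison argument then gives uniqueness.

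Condition \eqref{M} covers the Onsager model, after a change of variable, and the fractional Keller--Segel model. For the Hegselmann--Krause and transformer models it holds exactly when the transition is continuous. For the Onsager model we show that the branches of Theorem~\ref{thm:2} contain all nonuniform stationary states up to translation. This is false for general potentials satisfying \eqref{M} (Remark~\ref{rem:extra}). We do not know whether the additional states can ever be local minimisers.

\subsection{Organisation of the paper}
Section~\ref{S2} collects basic facts and a comparison inequality. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{S3}, \ref{S4} and~\ref{S5} respectively. Section~\ref{S6} contains the applications.

\section{Preliminaries}\label{S2}

\subsection{Set up and notation}
We set $\hat g(k)=\int g\,e^{-ik\cdot x}\dd x$ and assume without loss of generality that $\int W=0$. We write $\cH(\vr|\mu)=\int\vr\log(\vr/\mu)$ and $\cH(\vr)=\cH(\vr|1)$, and recall Pinsker's inequality $\|\vr-\mu\|_1^2\le2\cH(\vr|\mu)$. Put
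\[
V=-\beta\kappa W,\qquad F(\vr)=\beta\crF_\kappa(\vr)=\cH(\vr)-\tfrac12\int\vr\,V\star\vr,\qquad \cT_\kappa\vr=\frac{e^{V\star\vr}}{\int e^{V\star\vr}} .
\]
A \emph{stationary state} is a probability density with $\vr=\cT_\kappa\vr$; see \cite[Proposition 2.4]{CGPS} for equivalent definitions. The second variation of $F$ at such a state is
\[
\cQ(\eta)=\int\frac{\eta^2}\vr-\sum_{k\ne0}a_k|\hat\eta(k)|^2,\qquad \eta\in L^2,\ \int\eta=0 .
\]
A \emph{classical solution} is a probability density that is continuous for $t\ge0$, and is positive, $C^1$ in $t$ and $C^2$ in $x$ for $t>0$. For existence when $W\in W^{2,\infty}$ see \cite[Theorem 2.2]{CGPS}.

As in \cite{CP,CGPS}, $\kappa_c$ is a \emph{continuous transition point} if $\vr_\infty$ is the unique minimiser for $\kappa\le\kappa_c$, and for $\kappa>\kappa_c$ there are nonuniform minimisers, all of which tend to $\vr_\infty$ in $L^1$ as $\kappa\downarrow\kappa_c$.

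\subsection{Characterisation of the stationary solutions}
The following facts are standard.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Minimisers of $F$ exist and are stationary states.
\item If $\lambda_n\to\kappa$ and $\|\vr_n-\cT_{\lambda_n}\vr_n\|_1\to0$, then a subsequence of $\cT_{\lambda_n}\vr_n$ converges uniformly to a stationary state at coupling $\kappa$.
\item If $V$ is merely integrable and $\vr$ is a bounded stationary state, then $\log\vr$ is Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
The entropy is weakly lower semicontinuous and the interaction energy is weakly continuous, so a minimiser $\vr$ exists. Varying along segments shows that $\vr$ minimises the convex functional $\nu\mapsto\cH(\nu)-\int\nu\,V\star\vr$, whose only minimiser is $\cT_\kappa\vr$. Part (b) follows from the Arzel\`a--Ascoli theorem applied to $W\star\vr_n$.

For (c), write $V=V_1+V_2$ with $V_1$ smooth and $\|V_2\|_1\|\vr\|_\infty\le\frac12$. The finite quantity $\omega(h)=\|\log\vr(\cdot+h)-\log\vr\|_\infty$ satisfies $\|\vr(\cdot+h)-\vr\|_\infty\le\|\vr\|_\infty\omega(h)$. Hence $\omega(h)\le|h|\,\|\nabla V_1\|_\infty+\frac12\omega(h)$.
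\end{proof}

Suppose that all $a_k\ge0$. Let $U$ be bounded with mean zero and with $\hat U$ supported in $\{k:a_k>0\}$, and let $\vr=e^U/\int e^U$. Completing the square gives
\begin{equation}\label{eq:dual}
F(\vr)=J(U)-\frac12\sum_{a_k>0}\frac{|\hat U(k)-a_k\hat\vr(k)|^2}{a_k},\qquad J(U):=\frac12\sum_{a_k>0}\frac{|\hat U(k)|^2}{a_k}-\log\int e^U,
\end{equation}
whenever $J(U)$ is finite.

\subsection{A comparison inequality}
Let $d=1$. For a complex sequence $r=(r_k)_{k\ge1}\in\ell^2$ define
\[
U_r(x)=2\operatorname{Re}\sum_{k\ge1}\frac{r_k}ke^{ikx},\qquad Z(r)=\int e^{U_r},\qquad \vr_r=\frac{e^{U_r}}{Z(r)},\qquad m_n(r)=\hat{\vr_r}(n).
\]
The map $r\mapsto U_r$ is bounded from $\ell^2$ to $C(\T)$. Hence $r\mapsto(m_n(r))_{n\ge1}\in\ell^2$ is real analytic, and Lipschitz on bounded sets. The Fourier transform of $\vr_r'=U_r'\vr_r$ reads
\begin{equation}\label{eq:rec}
n\,m_n=\sum_{l\ge1}\bigl(r_l\,m_{n-l}-\overline{r_l}\,m_{n+l}\bigr).
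\end{equation}
The next inequality is due to Ginibre \cite{Gin} and, for complex $r$, to Messager, Miracle-Sol\'e and Pfister \cite{MMP}. We repeat their argument because we need a case of equality. Inequalities between sequences are understood termwise.

\begin{lem}\label{lem:gin}
If $r,w\in\ell^2$ and $|r|\le w$, then $|m_n(r)|\le m_n(w)$ for all $n$. If in addition $r_1=w_1>0$ and $m_1(r)=m_1(w)$, then $r=w$.
\end{lem}

\begin{proof}
Write $r_k=|r_k|e^{i\theta_k}$, $c_k(\xi)=\cos(k\xi+\theta_k/2)$ and $s_k(\xi)=\sin(k\xi+\theta_k/2)$. The substitution $x=\xi+\eta$, $y=\xi-\eta$ preserves the measure on $\T^2$, and
\[
U_r(x)+U_w(y)=\sum_k\frac2k\Bigl[(w_k+|r_k|)c_k(\xi)c_k(\eta)+(w_k-|r_k|)s_k(\xi)s_k(\eta)\Bigr].
\]
For any real $\theta$,
\[
Z(r)Z(w)\bigl(m_n(w)-\operatorname{Re}(e^{-i\theta}m_n(r))\bigr)=2\iint\sin(n\xi+\tfrac\theta2)\sin(n\eta+\tfrac\theta2)\,e^{U_r(x)+U_w(y)}\dd\xi\dd\eta .
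\]
Expanding the exponential turns the right side into a sum of squares of integrals over $\T$, with nonnegative coefficients. This proves the inequality.

In the case of equality take $n=1$ and $\theta=\theta_1=0$. Every term of the sum must vanish. For $k\ge2$,
\[
\int\sin\xi\,\cos^{k-1}\!\xi\;c_k=-2^{-k}\sin\tfrac{\theta_k}2,\qquad \int\sin\xi\,\cos^{k-1}\!\xi\;s_k=2^{-k}\cos\tfrac{\theta_k}2 .
\]
Since $w_1>0$, we get $(w_k+|r_k|)\sin^2\frac{\theta_k}2=0=(w_k-|r_k|)\cos^2\frac{\theta_k}2$, and so $r_k=w_k$.
\end{proof}

Let $\ell^2_+$ be the cone of nonnegative sequences. On it $m_n=m_{-n}$ is nonnegative and nondecreasing in $r$. In particular,
\begin{equation}\label{eq:Cplus}
C^+_{jk}:=m_{j+k}+m_{j-k}-2m_jm_k=k\,\frac{\partial m_j}{\partial r_k}\ge0 .
\end{equation}
Expanding $e^{U_r}$ in powers shows that, for $0\neq r\in\ell^2_+$, $m_n(r)>0$ exactly when $n$ is a multiple of the greatest common divisor of the support of $r$.

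\section{Global asymptotic stability}\label{S3}

\subsection{Uniqueness of the stationary state}
The recursion in the next lemma is the classical one behind the Lebedev--Milin inequality. The Cauchy--Schwarz step is the one used by G\'erard and Lenzmann \cite{GL} and by Badreddine \cite[Lemma 2.7]{Bad} for Calogero--Moser type equations.

\begin{lem}\label{lem:outer}
Let $U$ be real and Lipschitz on $\T$, let $\vr=e^U$, and define
\[
f(z)=\sum_{n\ge0}f_nz^n=\exp\Bigl(\tfrac12\hat U(0)+\sum_{k\ge1}\hat U(k)z^k\Bigr),\qquad \tau_k=\sum_{n\ge k}|f_n|^2 .
\]
Then $\hat\vr(k)=\sum_nf_{n+k}\overline{f_n}$ and $|\hat\vr(k)|^2\le\hat\vr(0)\,\tau_k$ for $k\ge0$, and
\begin{equation}\label{eq:outer}
\sum_{k\ge1}\tau_k=\sum_{n\ge1}n|f_n|^2=\sum_{k\ge1}k\,\hat U(k)\,\overline{\hat\vr(k)}<\infty .
\end{equation}
\end{lem}

\begin{proof}
On the circle $f$ belongs to $H^1$ and $|f|^2=\vr$. This gives the formula for $\hat\vr(k)$, and Cauchy--Schwarz gives the bound. For \eqref{eq:outer}, multiply $zf'=f\sum_{k\ge1}k\hat U(k)z^k$ by $\overline f$ and integrate.
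\end{proof}

\begin{prop}\label{prop:1d}
Let $d=1$, and let $W$ be even and integrable and satisfy \eqref{C1}. If there is a bounded nonuniform stationary state, then for some $p$ we have $a_{pl}=1/l$ for all $l\ge1$. If $W$ is bounded below, then $\vr_\infty$ is the only stationary state.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:outer} to $U=\log\vr$, for which $\hat U(k)=a_k\hat\vr(k)$ when $k\ne0$. Then
\[
\sum_nn|f_n|^2=\sum_{k\ge1}ka_k|\hat\vr(k)|^2\le\sum_{k\ge1}ka_k^+\tau_k=\sum_n|f_n|^2\sum_{k=1}^nka_k^+\le\sum_nn|f_n|^2 .
\]
Hence $a_k|\hat\vr(k)|^2=a_k^+\tau_k$ for every $k$.

Let $p\ge1$ be the least index with $\hat U(p)\ne0$. Then $a_p>0$ and $|\hat\vr(p)|^2=\tau_p$. Equality in Cauchy--Schwarz gives $f_{n+p}=\zeta f_n$ for all $n$, where $\zeta=\hat\vr(p)\neq0$. By the choice of $p$ we have $f_1=\dots=f_{p-1}=0$, so $f=f_0/(1-\zeta z^p)$. Thus $\hat\vr(pl)=\zeta^l$ and $\hat U(pl)=\zeta^l/l$, which forces $a_{pl}=1/l$.

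In that case the average of $V$ over the shifts by multiples of $2\pi/p$ is $-2\log|2\sin(px/2)|$, which is unbounded above. This is impossible when $W$ is bounded below. For such $W$ every stationary state is bounded, since $V\star\vr\le\sup V$ and $\int e^{V\star\vr}\ge1$.
\end{proof}

\begin{prop}\label{prop:dd}
If $d\ge2$ and \eqref{C2} holds, then $\vr_\infty$ is the only stationary state.
\end{prop}

\begin{proof}
Let $\vr$ be stationary. For a direction $j$ write $x=(x_j,x')$, and let $\vr_n(x')$ be the Fourier coefficients of $\vr$ in $x_j$. Apply Lemma~\ref{lem:outer} for each $x'$, and set $\tau^j_n=\int\tau_n(x')\dd x'$. Since $\int\vr_0\dd x'=1$, we obtain
\[
|\hat\vr(k)|^2\le\tau^j_{|k_j|}\quad(k_j\ne0),\qquad \sum_{n\ge1}\tau^j_n=\sum_{k_j\ge1}k_ja_k|\hat\vr(k)|^2 .
\]
Choose $j$ so that $\tau^j_1$ is largest, and drop the superscript. Then $|\hat\vr(k)|^2\le\tau_1$ for all $k\ne0$. By the last condition in \eqref{C2},
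\[
\sum_{k_j\ge2}k_ja_k^+\tau_{k_j}\le\sum_{n\ge2}(\tau_n-\tau_{n+1})(n-2+\gamma)=\gamma\tau_2+\sum_{n\ge3}\tau_n .
\]
Therefore
\[
E:=\tau_1+(1-\gamma)\tau_2\le\sum_{k_j=1}a_k^+|\hat\vr(k)|^2 .
\]

We first bound $E$ from above. Let $g=\vr_1/\vr_0$, $G=\int|g|^2\vr_0$ and $g_*=\int g\vr_0=\hat\vr(e_j)$. For $k=e_j+k'$ with $k'\ne0$ and $k'_j=0$, splitting $g=g_*+(g-g_*)$ gives
\[
|\hat\vr(k)|\le|g_*|\sqrt{\tau_1}+\sqrt{G-|g_*|^2}.
\]
Put $\alpha=\frac{1-\gamma}{3-2\gamma}$ and $c=\frac{1-\gamma}{2-\gamma}$. Since $\frac1\alpha=\frac1c+1$, we have $\alpha(u+v)^2\le cu^2+v^2$. The first two conditions in \eqref{C2} now give
\begin{equation}\label{eq:up}
E\le|g_*|^2+c|g_*|^2\tau_1+G-|g_*|^2\le G+cG\tau_1 .
\end{equation}

For a lower bound, fix $x'$ and normalise $f$ so that $\sum|f_n|^2=1$. Let $t_1,t_2$ be the corresponding tails and $e=t_1+(1-\gamma)t_2$. Cauchy--Schwarz gives $|g|^2\le t_1$ and
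\[
|g|^2\le\bigl(|f_0||f_1|+\sqrt{t_1t_2}\bigr)^2\le\Bigl(|f_0|^2+\frac{t_1}{2-\gamma}\Bigr)\bigl(|f_1|^2+(2-\gamma)t_2\bigr)=(1-ct_1)\,e .
\]
Thus $|g|^2\le e/(1+ce)$. Since $\int e\,\vr_0=E$, Jensen's inequality yields $G+cGE\le E$.

We compare this with \eqref{eq:up}. If $G=0$ then $E=0$, and if $G>0$ then $E\le\tau_1$. In both cases $\tau_2=0$. Hence $\hat\vr(k)=0$ for $|k_j|\ge2$, and by stationarity the same is true of $\log\vr$. On each slice $f$ therefore has the form $f_0e^{\zeta z}$, and $f_2=0$ forces $\zeta=0$. So $\tau_1=0$ and $\vr=1$.
\end{proof}

\subsection{Trend to equilibrium in relative entropy}
We pass to the dynamics through a nonlinear logarithmic Sobolev inequality, in the spirit of \cite{DGPS}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The conditions persist when $\kappa$ decreases, so (a) follows from Propositions~\ref{prop:1d} and~\ref{prop:dd}. By Lemma~\ref{lem:basic}(a), $F\ge0$, with equality only at $\vr_\infty$.

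For (b), write $\cT=\cT_\kappa$. The logarithmic Sobolev inequality on $\T^d$ survives bounded perturbations of the potential \cite{HS}, and $\|V\star\vr\|_\infty\le\|V\|_\infty$. Hence, for some $c_0>0$,
\[
\frac{\mathrm d}{\mathrm dt}F(\vr)=-\beta^{-1}\int\vr\,\Bigl|\nabla\log\frac\vr{\cT\vr}\Bigr|^2\le-c_0\cH(\vr|\cT\vr).
\]
Moreover, since $\int e^{V\star\vr}\ge1$,
\begin{equation}\label{eq:FH}
F(\vr)=\cH(\vr|\cT\vr)+\tfrac12\int\vr\,V\star\vr-\log\int e^{V\star\vr}\le\cH(\vr|\cT\vr)+\tfrac12\|V\|_\infty\|\vr-1\|_1^2 .
\end{equation}
Along some sequence $t_n\to\infty$ we have $\cH(\vr|\cT\vr)\to0$. By Lemma~\ref{lem:basic}(b) and part (a), $\vr(t_n)\to1$ in $L^1$. Then \eqref{eq:FH} shows that $F(\vr(t))$ decreases to $0$. Every weak limit point of $\vr(t)$ is thus a minimiser, and equals $1$. So the interaction energy tends to $0$, and with it $\cH(\vr(t))$.

Now let $\kappa<\kappa_0$. Both conditions imply $a_k\le\kappa/\kappa_0<1$. By the Fredholm alternative, $\eta\mapsto\eta-V\star\eta$ is invertible on $L^1$. Since $\cT\vr=1+V\star(\vr-1)+O(\|\vr-1\|_1^2)$, we get
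\[
\|\vr-1\|_1\le C\|\vr-\cT\vr\|_1
\]
for $\vr$ near $1$ in $L^1$. By Lemma~\ref{lem:basic}(b) and part (a) this extends to all probability densities, with a larger $C$. With \eqref{eq:FH} and Pinsker's inequality we find $F(\vr)\le C'\cH(\vr|\cT\vr)$, so $F$ decays exponentially. It remains to note that
\[
(1-\kappa/\kappa_0)\cH(\vr)\le F(\vr)\le(1+\|V\|_\infty)\cH(\vr),
\]
where the lower bound expresses $\crF_{\kappa_0}\ge0$.

For (c), $\cQ$ has a negative direction at $\vr_\infty$ when $\kappa>\kappa_\sharp$, so the minimisers are nonuniform. By Lemma~\ref{lem:basic}(b) they converge to $\vr_\infty$ as $\kappa\downarrow\kappa_\sharp$.
\end{proof}

\subsection{Optimality of the constants}

\begin{prop}\label{prop:sharp}
In each of the following cases, with all unlisted coefficients equal to zero, $\vr_\infty$ is not a minimiser.
\begin{enumerate}
\item $d=1$, $a_k=1/k$ for $1\le k<n$, and $a_n>1/n$.
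\item $d=2$, $a_{\pm e_j}=1$ and $a_{\pm2e_j}=\gamma/2$ for $j=1,2$, and $a_{\pm(e_1-e_2)}=\alpha$, where $\gamma\in[0,1)$ and $\frac{1-\gamma}{3-2\gamma}<\alpha<1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), the Poisson kernel $\hat\vr(k)=q^{|k|}$ has $F(\vr)=\sum_{k\ge1}(\frac1k-a_k)q^{2k}$, which is negative for small $q>0$. For (b), take
\[
U=2\varepsilon(\cos x_1+\cos x_2)+\frac{\gamma\varepsilon^2}{2-\gamma}(\cos2x_1+\cos2x_2)+\frac{2\alpha\varepsilon^2}{1-\alpha}\cos(x_1-x_2).
\]
A cumulant expansion gives $J(U)=\bigl(\frac{1-\gamma}{2-\gamma}-\frac\alpha{1-\alpha}\bigr)\varepsilon^4+O(\varepsilon^5)$. This is negative for small $\varepsilon$, and \eqref{eq:dual} applies.
\end{proof}

The potential in (b) is even, but not even in each coordinate separately.

\section{Bifurcation theory}\label{S4}

In this section and the next, $d=1$ and \eqref{M} holds. Put $b_k=ka_k$, a nonincreasing sequence. Fej\'er's theorem at $x=0$ gives $\sum a_k<\infty$, and hence $b_k\to0$. Stationary states are exactly the densities $\vr_r$ for which $r\in\ell^2$ is a fixed point of
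\[
T_\kappa r=\bigl(b_k\,m_k(r)\bigr)_{k\ge1}.
\]
By Lemma~\ref{lem:gin}, $T_\kappa$ preserves $\ell^2_+$ and its order. If $|r|\le b$, then $\|U_r\|_\infty\le2\sum a_k$. Since always $|T_\kappa r|\le b$, increasing sequences of iterates are bounded in $\ell^2$, and so converge in $\ell^2$ to a fixed point. Monotone iteration and the sweeping argument of Section~\ref{ss:sweep} are classical tools \cite{Am}. What allows us to use them is the following inequality.

\subsection{A submultiplicative inequality}
For $0<t\le1$ let $P_tr=(t^kr_k)_{k\ge1}$. Let $\cK$ be the closed set of all $r\in\ell^2_+$ such that
\begin{equation}\label{eq:K}
t^j\,r_{l+j}\le m_j(P_tr)\,r_l\qquad\text{for all }j,l\ge1\text{ and }0<t\le1 .
\end{equation}

\begin{lem}\label{lem:key}
Let $r\in\cK$ and $D_{jk}(t)=(m_jm_k-m_{j+k})(P_tr)$. Then
\[
D_{jk}(t)\ge0\qquad\text{and}\qquad m_j(P_tr)\ge t^jm_j(r)\qquad(j,k\ge1,\ 0<t\le1).
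\]
If $r_1>0$ and $r_{l+j}<m_j(r)r_l$ for some $l$, then $D_{j1}(1)>0$.
\end{lem}

\begin{proof}
Write $q=P_tr$, and evaluate $m_n$ and $Z$ at $q$.

\emph{Step 1: $m_n$ is nonincreasing in $n\ge0$.} By \eqref{eq:K} with $j=t=1$, the sequence $r$ is nonincreasing. After adding a large constant to $U_q$, its Fourier coefficients form a nonnegative even sequence that is nonincreasing in $|k|$. Such sequences are nonnegative combinations of indicators of centred intervals, so their class is closed under convolution (Wintner's observation). It therefore contains the coefficients of $e^{U_q}$. In particular,
\begin{equation}\label{eq:pos}
m_{k-l}-m_km_l\ge0\qquad(k,l\ge1).
\end{equation}

\emph{Step 2: an evolution equation.} For $t<1$ let a dot denote $t\,\mathrm d/\mathrm dt$. Put $\sigma_n=\sum_{l\ge1}q_lm_{n-l}$, so that $\dot Z=2\sigma_0Z$. By \eqref{eq:Cplus}, $\dot m_n=\sum_lq_lC^+_{nl}$. Using \eqref{eq:rec} we can write this in two ways:
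\begin{equation}\label{eq:mdot}
\dot m_n=2\sigma_n-(n+2\sigma_0)m_n=n\,m_n-2\sum_{l\ge1}q_lD_{nl}.
\end{equation}
The first expression gives
\[
\dot D_{jk}+(j+k+2\sigma_0)D_{jk}=2(\sigma_jm_k-\sigma_{j+k})+2m_j(\sigma_k-\sigma_0m_k).
\]
Here $\sigma_k-\sigma_0m_k=\sum_lq_l(m_{k-l}-m_km_l)$. Splitting the sums at $l=j$, where the term vanishes, we also have
\[
\sigma_jm_k-\sigma_{j+k}=\sum_{l=1}^{j-1}q_lD_{j-l,k}-\sum_{l\ge1}q_{l+j}(m_{k-l}-m_km_l).
\]
Altogether,
\begin{equation}\label{eq:Ddot}
t\frac{\mathrm d}{\mathrm dt}\bigl(t^{j+k}ZD_{jk}\bigr)=2t^{j+k}Z\Bigl[\sum_{l=1}^{j-1}q_lD_{j-l,k}+\sum_{l\ge1}(m_jq_l-q_{l+j})(m_{k-l}-m_km_l)\Bigr].
\end{equation}

\emph{Step 3: conclusion.} The last sum is nonnegative by \eqref{eq:K} and \eqref{eq:pos}. The function $t^{j+k}ZD_{jk}$ is continuous on $[0,1]$ and vanishes at $0$. Induction on $j$ gives $D_{jk}\ge0$. The second expression in \eqref{eq:mdot} then shows that $t^{-j}m_j(P_tr)$ is nonincreasing in $t$.

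Under the additional hypothesis we have $m_jq_l-q_{l+j}\ge t^{l+j}(m_j(r)r_l-r_{l+j})>0$ and $m_{1-l}-m_1m_l\ge m_l(1-m_1)>0$. So the right side of \eqref{eq:Ddot} is strictly positive for $k=1$.
\end{proof}

\subsection{The minimal branch}

\begin{prop}\label{prop:min}
For $\kappa>\kappa_1$ the map $T_\kappa$ has a fixed point $r^\kappa\in\cK$ with $r^\kappa_1>0$, such that $r^\kappa\le w$ whenever $w\in\ell^2_+$, $w_1>0$ and $T_\kappa w\le w$. At $r^\kappa$ we have $D_{jk}(1)\ge0$ and $D_{j1}(1)>0$ for all $j,k\ge1$.
\end{prop}

\begin{proof}
Let $e_1=(1,0,\dots)$. Since $b_1>1$ and $m_1(\varepsilon e_1)=\varepsilon+O(\varepsilon^3)$, there is $\varepsilon_0>0$ with $b_1m_1(\varepsilon e_1)>\varepsilon$ for $0<\varepsilon\le\varepsilon_0$. The iterates of $\varepsilon_0e_1$ increase to a fixed point $r^\kappa$. For $w$ as in the statement, $w_1\ge b_1m_1(w_1e_1)$, so $w_1>\varepsilon_0$. Hence $w$ dominates all the iterates.

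Clearly $\varepsilon_0e_1\in\cK$. Suppose that $r\in\cK$ and $r\le r':=T_\kappa r$. By \eqref{M} and Lemmas~\ref{lem:key} and~\ref{lem:gin},
\[
t^jr'_{l+j}=t^jb_{l+j}m_{l+j}(r)\le t^jm_j(r)\,b_lm_l(r)\le m_j(P_tr)\,r'_l\le m_j(P_tr')\,r'_l .
\]
So $r'\in\cK$, and in the limit $r^\kappa\in\cK$.

Finally, $m_jr^\kappa_l-r^\kappa_{l+j}\ge(b_l-b_{l+j})m_jm_l$. This is positive for some $l$, because $b_1>0$ and $b_l\to0$. Lemma~\ref{lem:key} gives $D_{j1}(1)>0$.
\end{proof}

Let $\vr=\vr_{r^\kappa}$, and define $\cC\phi=\vr\,(\phi-\int\phi\vr)$ on real $L^2$ functions of mean zero. This operator is bounded, positive and invertible. In the bases $\sqrt2\cos kx$ and $\sqrt2\sin kx$ its matrices are $C^+$ and $C^-_{jk}=m_{j-k}-m_{j+k}$. With $A=\operatorname{diag}(a_k)$, the operators
\[
M^\pm=A^{1/2}C^\pm A^{1/2}\qquad\text{on }\ell^2(\{k\ge1:a_k>0\})
\]
are compact and positive semidefinite.

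\begin{prop}\label{prop:spec}
We have $\|M^+\|<1$ and $\|M^-\|=1$, and $1$ is a simple eigenvalue of $M^-$.
\end{prop}

\begin{proof}
Let $y_k=\sqrt{a_k}\,km_k$. This vector has positive entries, lies in $\ell^2$ because $\vr\in H^1$, and satisfies $A^{1/2}y=r^\kappa$. By \eqref{eq:rec} and the identity $C^+_{jk}=C^-_{jk}-2D_{jk}(1)$,
\[
M^-y=y,\qquad (M^+y)_j=y_j-2\sqrt{a_j}\sum_kr^\kappa_kD_{jk}(1)<y_j .
\]
The entries of $M^+$ are nonnegative by \eqref{eq:Cplus}, so its top eigenvalue has a nonnegative eigenvector. Pairing this vector with $y$ gives $\|M^+\|<1$.

Since $m_{k+1}\le m_1m_k<m_k$, the entries of $M^-$ are strictly positive. By the Perron--Frobenius theorem its top eigenvalue is simple, with a positive eigenvector. Pairing with $y$ shows that this eigenvalue is $1$.
\end{proof}

\begin{prop}\label{prop:an}
The map $\kappa\mapsto r^\kappa\in\ell^2$ is nondecreasing and real analytic on $(\kappa_1,\infty)$. If $\hat W(k)\neq0$, then $r^\kappa_k\to\infty$ as $\kappa\to\infty$.
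\end{prop}

\begin{proof}
For $\lambda>\kappa$ we have $T_\kappa r^\lambda=(\kappa/\lambda)r^\lambda$, so $r^\kappa\le r^\lambda$ by minimality. Hence $r^\lambda_k\ge b_k(\lambda)m_k(r^\kappa)$, which proves the last claim.

Fix $\kappa$ and work with real sequences. The derivative of $T_\kappa$ at $r^\kappa$ has matrix $b_jC^+_{jk}/k$, and is compact because $b_j\to0$. If $h$ is an eigenvector with nonzero eigenvalue, then $(h_k/k)$ is an eigenvector of $AC^+$, so the eigenvalue belongs to $M^+$. The spectral radius is therefore less than $1$. In an equivalent norm, $T_\lambda$ is thus a contraction of a small closed ball $B$ centred at $r^\kappa$, for all $\lambda$ near $\kappa$. Its fixed point $\tilde r^\lambda\in B$ is analytic in $\lambda$ by the implicit function theorem.

For $\lambda>\kappa$ the iterates $T_\lambda^nr^\kappa$ lie between $r^\kappa$ and $r^\lambda$. So does their limit $\tilde r^\lambda$, and minimality gives $\tilde r^\lambda=r^\lambda$. As $\lambda\uparrow\kappa$, $r^\lambda$ increases to a fixed point of $T_\kappa$ below $r^\kappa$, which by minimality is $r^\kappa$. So $r^\lambda$ eventually lies in $B$, and again $r^\lambda=\tilde r^\lambda$.
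\end{proof}

\subsection{Uniqueness}\label{ss:sweep}

\begin{prop}\label{prop:sweep}
For $\kappa>\kappa_1$, the only fixed point $v\in\ell^2_+$ of $T_\kappa$ with $v_1>0$ is $r^\kappa$.
\end{prop}

\begin{proof}
By minimality it suffices to show $v\le r^\kappa$. Let $L$ be a Lipschitz constant for $r\mapsto(m_k(r))_{k\ge1}$ on the ball of radius $\|v\|_2$. Choose $N$ with $b_N(\kappa)L<1$. We claim that, for $\lambda\ge\kappa$,
\begin{equation}\label{eq:finite}
v_k\le r^\lambda_k\ \text{ for all }k\le N\quad\Longrightarrow\quad v\le r^\lambda .
\end{equation}
Indeed, let $u=\min(v,r^\lambda)$. Then $T_\kappa u\le T_\kappa r^\lambda\le r^\lambda$ and $T_\kappa u\le v$, so $0\le v-u\le T_\kappa v-T_\kappa u$. Since $v-u$ is supported in $k>N$, we get $\|v-u\|_2\le b_N(\kappa)L\|v-u\|_2$. Hence $u=v$.

By \eqref{eq:finite} and Proposition~\ref{prop:an}, the set $\{\lambda\ge\kappa:v\le r^\lambda\}$ is nonempty and closed. Suppose that its minimum $\lambda_*$ exceeds $\kappa$. Then
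\[
v=T_\kappa v\le T_\kappa r^{\lambda_*}=(\kappa/\lambda_*)\,r^{\lambda_*},
\]
so $v_k<r^{\lambda_*}_k$ whenever $v_k>0$. The finitely many inequalities in \eqref{eq:finite} therefore persist for $\lambda$ slightly below $\lambda_*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\vr_r$ be a stationary state with nonnegative coefficients and minimal period $2\pi/p$. Then $r\in\ell^2_+$, and $p$ is the greatest common divisor of its support. So $m_p(r)>0$, and $a_p>0$ by \eqref{M}.

The substitution $y=px$ identifies $2\pi/p$-periodic stationary states with stationary states of the continuous potential with coefficients $\hat W(pk)$. That potential satisfies \eqref{M}, and its first bifurcation point is $\kappa_p$. We may therefore assume that $p=1$ and $r_1>0$.

If $\kappa\le\kappa_1$, then $b_k\le b_1\le1$, so \eqref{C1} holds and no such state exists. If $\kappa>\kappa_1$, Propositions~\ref{prop:min}, \ref{prop:an} and~\ref{prop:sweep} give existence, analyticity and uniqueness, with $\vr^1_\kappa=\vr_{r^\kappa}$. The limit as $\kappa\downarrow\kappa_1$ follows from Lemma~\ref{lem:basic}(b). As $\kappa\to\infty$ we have $m_1(r^\kappa)\ge m_1(r^\kappa_1e_1)\to1$, so $\vr^1_\kappa\rightharpoonup\delta_0$.

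We return to the original variable. Let $\kappa>\kappa_1$, and let $\vr$ be a stationary state with nonnegative coefficients $m_k$ and $m_1=0$. The perturbation $\eta=\vr\cos x$ has mean zero, and
\begin{equation}\label{eq:unst}
\cQ(\eta)\le\frac{1+m_2}2\bigl(1-a_1(1+m_2)\bigr)<0 .
\end{equation}
This applies to $\vr^p_\kappa$ for $p\ge2$.
\end{proof}

\section{Phase transitions}\label{S5}

\subsection{Minimisers}

\begin{proof}[Proof of Theorem~\ref{thm:3}(a) and (b)]
Part (a) is Theorem~\ref{thm:1} with $\kappa_0=\kappa_1$.

Let $\kappa>\kappa_1$, and let $\vr_r$ be a minimiser, where $r=T_\kappa r$ may be complex. Expanding the exponential gives $Z(r)\le Z(|r|)$. By \eqref{eq:dual},
\[
F(\vr_{|r|})\le J(U_{|r|})\le J(U_r)=F(\vr_r).
\]
So $\vr_{|r|}$ is also a minimiser, and equality in \eqref{eq:dual} shows that $|r|$ is a fixed point. By \eqref{eq:unst} we have $r_1\ne0$, so $|r|=r^\kappa$ by Proposition~\ref{prop:sweep}. Translate so that $r_1>0$. Then $m_1(r)=r_1/b_1=m_1(|r|)$, and Lemma~\ref{lem:gin} gives $r=r^\kappa$.

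At $\vr=\vr^1_\kappa$ we have $\cQ(\eta)=\langle(\cC^{-1}-A)\eta,\eta\rangle$, where $A$ acts as convolution with $V$. The operator $\cC^{1/2}A\cC^{1/2}$ has the same nonzero eigenvalues as $M^+\oplus M^-$, with the same multiplicities. By Proposition~\ref{prop:spec}, $\cQ$ is nonnegative with a one-dimensional kernel. The kernel contains $\vr'$, because $\cC A\vr'=\vr'$. Analyticity of $\min\crF_\kappa$ follows from Proposition~\ref{prop:an}.
\end{proof}

\subsection{Other stationary states}

\begin{proof}[Proof of Theorem~\ref{thm:3}(c)]
The hypothesis says that $b_2\le1<b_1$. Let $\vr_r$ be stationary, put $\mu_k=m_k(r)$, and translate so that $\mu_1\ge0$. Starting from $|r|$, iterate the map that keeps the first entry fixed and applies $T_\kappa$ to the others. By Lemma~\ref{lem:gin} the iterates increase. Their limit $w$ satisfies, with $m_k=m_k(w)$,
\[
|r|\le w,\qquad w_1=r_1,\qquad w_k=b_km_k\ \ (k\ge2),\qquad |\mu_k|\le m_k .
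\]
Identity \eqref{eq:rec} with $n=1$, applied to $r$ and to $w$, gives
\begin{align*}
r_1-\mu_1&=(r_1-b_2\mu_1)\mu_2+\sum_{l\ge2}(b_l-b_{l+1})\overline{\mu_l}\,\mu_{l+1},\\
r_1-m_1&=(r_1-b_2m_1)m_2+\sum_{l\ge2}(b_l-b_{l+1})m_lm_{l+1}.
\end{align*}
In the first line $r_1-b_2\mu_1=(b_1-b_2)\mu_1\ge0$. We may therefore bound its right side by replacing $\mu_l$ with $m_l$ for all $l\ge2$. Subtracting the second line leaves
\[
m_1-\mu_1\le b_2m_2\,(m_1-\mu_1).
\]
Since $b_2m_2<1$ and $m_1\ge\mu_1$, we get $m_1=\mu_1$. Thus $w$ is a fixed point of $T_\kappa$. As $\kappa<\kappa_p$ for all $p\ge2$, Theorem~\ref{thm:2} shows that $w=0$ or $w=r^\kappa$. In the first case $r=0$. In the second, $r=r^\kappa$ by Lemma~\ref{lem:gin}.
\end{proof}

\begin{rem}\label{rem:extra}
For large $\kappa$ there can be stationary states that are not translates of $\vr_\infty$ or of any $\vr^p_\kappa$. Take $W=-2\cos x-\cos2x$, so that $b_1=b_2=K:=\beta\kappa$. Two-mode potentials are studied in detail in \cite{LV,MR1}; the following count suffices here.

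Even stationary states correspond to critical points of $(r_1,r_2)\mapsto J(U_r)$ on $\R^2$. The gradient has degree $1$ on large discs. For $K>2$, the even translates of the known states are
\[
(0,0),\qquad(\pm r^\kappa_1,r^\kappa_2),\qquad(0,\pm Km),
\]
where $m>0$ solves $m=I_1(Km)/I_0(Km)$ and $I_k$ denotes the modified Bessel function. The origin is a nondegenerate maximum, and the next two points are nondegenerate minima by Proposition~\ref{prop:spec}. At the last two points the Hessian is diagonal. Its second entry is positive, by the same proposition after rescaling, and its first entry is $2/K-2(1\pm m)$.

Since $1-m\sim1/(2K)$, for large $K$ one of these two points is a saddle and the other is a minimum. The five indices add up to $3$, so further critical points exist.
\end{rem}

\section{Applications}\label{S6}

\subsection{The Onsager model for liquid crystals}
Let $W(x)=|\sin x|$. It is known that there are infinitely many branches and that all stationary states have a reflection symmetry \cite{WZ,CLW,CGPS}. The transition point was found in \cite{MR2}.

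All stationary states are $\pi$-periodic. In the variable $y=2x$ we have $\hat W(k)=-2/(\pi(4k^2-1))$, so \eqref{M} holds with $\kappa_p=\pi(4p^2-1)/(2\beta)$.

\begin{thm}
Up to translation, the stationary states of the Onsager model are $\vr_\infty$ and the states $\vr^p_\kappa(2x)$ with $\kappa_p<\kappa$. Exactly one of them is a local minimiser. It is $\vr_\infty$ for $\kappa\le3\pi/(2\beta)$, in which case it attracts every classical solution, and $\vr^1_\kappa(2x)$ otherwise.
\end{thm}

\begin{proof}
As in \cite{WZ,CLW}, we use an ordinary differential equation. With $\lambda=\beta\kappa/(2\pi)$ we have $a_k=\lambda/(k^2-\frac14)$. So for a stationary state, $U=V\star\vr$ solves $-U''-\frac14U=\lambda(\vr-1)$ in the variable $y$.

Suppose that $\vr$ has minimal period $2\pi/p$. Put $w=U-\min U$, $h=\max w>0$ and $\mu=\lambda\min\vr$. Then $w''+\frac14w+\mu e^w$ is constant. Hence $w$ is symmetric about its critical points and monotone between them. Integrating once, we find
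\[
(w')^2=\Phi_{h,\mu}(w):=\tfrac14w(h-w)+2\mu\Bigl(\frac wh(e^h-1)+1-e^w\Bigr),\qquad \frac\pi p=\int_0^h\frac{\mathrm dw}{\sqrt{\Phi_{h,\mu}(w)}} .
\]
By convexity of the exponential, $\Phi_{h,\mu}$ is strictly increasing in $\mu$ on $(0,h)$. So the pair $(p,h)$ determines $\mu$. It then determines $w$ up to translation, and also $\vr=e^w/\int e^w$ and $\lambda=\mu\int e^w$.

Along the branch $\vr^p_\kappa$, the number $h$ varies continuously from $0$ to $\infty$ by Theorem~\ref{thm:2}. The branch therefore contains every such state up to translation. The remaining claims follow from Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}.
\end{proof}

\subsection{The noisy Hegselmann--Krause and transformer models}
These models have the potentials
\[
W_R(x)=-(R-|x|)_+^2\quad(|x|\le\pi,\ 0<R\le\pi),\qquad W_\theta(x)=-e^{\theta\cos x}\quad(\theta>0).
\]
Let $R_*$ be the unique root in $(0,\pi)$ of $R=\sin R\,(2-\cos R)$, and let $\theta_*$ be the unique positive root of $I_1=2I_2$. It is proved in \cite{MR2} that the transition is continuous for $R\ge R_*$ and for $\theta\le\theta_*$, and discontinuous otherwise.

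\begin{prop}
The minimiser is unique up to translation for every $\kappa>0$ if and only if $R\ge R_*$, respectively $\theta\le\theta_*$. In these cases Theorem~\ref{thm:1} applies with $\kappa_0=\kappa_\sharp$, and Theorems~\ref{thm:2} and~\ref{thm:3} apply as well.
\end{prop}

\begin{proof}
At a discontinuous transition point, $\vr_\infty$ and a nonuniform state are both minimisers \cite{CP}. It remains to verify \eqref{M} in the stated ranges.

For $W_\theta$, $b_k$ is proportional to $kI_k(\theta)$. The Tur\'an inequality $I_{k-1}I_{k+1}<I_k^2$ \cite{TN} shows that $b_{k+1}/b_k$ decreases in $k$. So \eqref{M} is equivalent to $2I_2\le I_1$, that is, to $\theta\le\theta_*$.

For $W_R$, $b_k$ is a positive multiple of $(kR-\sin kR)/k^2$. Hence $b_k-b_{k+1}$ has the sign of
\[
\frac R{k(k+1)}-\frac{\sin kR}{k^2}+\frac{\sin(k+1)R}{(k+1)^2}.
\]
For $k=1$ this is nonnegative exactly when $R\ge\sin R\,(2-\cos R)$, that is, when $R\ge R_*$. The inequality fails at $R=2.1$, so $R_*>2.1$. For $k=2$ we then have $\sin2R\le0$, and the expression is at least $\frac R6-\frac19>0$. For $k\ge3$, its product with $k(k+1)$ is at least $R-2-\frac1{k(k+1)}>0$.
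\end{proof}

\subsection{The Keller--Segel model}
The one-dimensional fractional Keller--Segel model of \cite[Section 6.5]{CGPS} has $\hat W(k)=-|k|^{-2s}$ with $\frac12<s\le1$. This potential is continuous and satisfies \eqref{M}, with $\kappa_p=p^{2s}/\beta$. For $\beta\kappa\le1$, every classical solution therefore converges to $\vr_\infty$. For every $\beta\kappa>1$, the minimiser is unique and nondegenerate up to translation. For $1<\beta\kappa\le2^{2s-1}$, its translates are the only nonuniform stationary states.

\end{document}
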